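\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\oH}{\overline H}
\newcommand{\oR}{\overline R}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Edge coupling from a squeezed bent waveguide:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent When a bent Dirichlet waveguide is squeezed to a broken line, the two edges generically decouple. Cacciapuoti and Exner showed that a threshold resonance, combined with a slight variation of the bending angle, produces instead a coupling with a $\delta$-type term. We give a short proof of their theorem under the original hypotheses, with an error bound uniform in the transverse mode. The proof needs no low-energy expansion, resolvent kernel or corrector. It rests on one estimate for a Cauchy problem and on integration by parts.
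\end{abstract}

\section{Introduction}

Quantum graphs serve as models of networks of thin tubes. Self-adjointness leaves $n^2$ real parameters free at a vertex of degree $n$ \cite{KS}, and one would like to determine them from the geometry by letting the tubes shrink. With Neumann boundary the typical outcome is the free coupling \cite{KZ,EP}. With Dirichlet boundary the divergent transverse energy must be subtracted first. Near the threshold the edges then decouple generically, and the exceptions come from threshold resonances \cite{ACF,Gr}.

The basic example is a bent planar strip. Albeverio, Cacciapuoti and Finco \cite{ACF} obtained from it a scale-invariant point interaction. Cacciapuoti and Exner \cite{CE} let the bending angle vary with the squeezing parameter and found a two-parameter family of limits. Their proof expands the inverse of a Birman--Schwinger operator in a Laurent series, following \cite{BGW}. It then refers to \cite{ACF} for the convergence of the one-dimensional resolvents and for the reduction of dimension.

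Both steps have since been treated in other ways. The one-dimensional limit was studied by Golovaty and Hryniv \cite{GH1,GH2} and by Golovaty \cite{Go}; Exner and Manko \cite{EM} proved it on star graphs, with the rate $\ve^{1/2}$. The most elementary of these arguments \cite{GH1,Go,EM} build an approximate solution out of the limiting one. They solve an auxiliary problem for a corrector in the interaction region, add a second corrector to remove the resulting jumps, and estimate the residual. In \cite{Go} this is done twice, with different auxiliary problems in the resonant and non-resonant cases. For the waveguide with a fixed angle and smooth curvature, Cacciapuoti \cite{Ca} reduced the dimension by means of a product trial function. Its longitudinal factor is obtained from the Green function of the vertex region and an asymptotic analysis of the matching equations.

The aim of this paper is to show that none of these constructions is needed. We start from the \emph{exact} solution of the one-dimensional resolvent equation. Outside the bend the equation is free, so the trivial bound $|\Im z|^{-1}$ on the resolvent already controls the Cauchy data of this solution at both ends of the bend. A single estimate then shows that inside the bend the solution is close to a multiple of a fixed zero-energy solution, whether or not there is a resonance. This estimate gives the limiting vertex conditions up to a small error, and Green's formula turns them into norm convergence. The same estimate makes the exact solution a good trial function for the waveguide.

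Several ingredients are borrowed. The product trial function of the last step is the idea of \cite{Ca}. Testing the equation against the resonance function is familiar from \cite{Go,EM}, and the couplings are described through the limits of that function in \cite{CF,Go}. Pairing the solutions of two resolvent equations is a standard device, see e.g.\ \cite[Sec.~3]{KT}. Our contribution is the a priori argument which replaces the expansions and correctors. No convergence result from the papers above is used.

The next section describes the model and states the theorem. Section~3 treats the one-dimensional limit, and Section~4 completes the proof.

\section{The model and the main theorem}

Let the curvature $\gamma\not\equiv0$ be real, compactly supported and piecewise $C^2$, with $\gamma'$ and $\gamma''$ bounded. As in \cite{ACF}, piecewise $C^2$ means $C^1$ with finitely many discontinuities of the second derivative. We fix an interval $I=(-a,a)$ containing the support of $\gamma$, and a positive function $\lambda$ with
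\begin{equation}\label{lambda}
\lambda(\ve)=1+\lambda_1\ve+\OO(\ve^2)\,.
\end{equation}
In \cite{CE} this function is also analytic, which we shall not need. The waveguide is the strip of half-width $\ve^\alpha d$, where $d>0$ and $\alpha>1$, around the curve of curvature $\ve^{-1}\sqrt{\lambda(\ve)}\,\gamma(s/\ve)$. It is assumed not to intersect itself for small $\ve>0$.

Put $\Omega'=\RE\times(-d,d)$ and
\[
t=s/\ve\,,\qquad \eta=\ve^{\alpha-1}\sqrt{\lambda(\ve)}\,,\qquad g(t,u)=1+\eta u\gamma(t)\,.
\]
We always take $\ve$ so small that $g\geqslant\frac12$. In curvilinear coordinates \cite{DE,ES} the Dirichlet Laplacian of the strip becomes the self-adjoint operator $H_\ve$ in $L^2(\Omega')$ which is the closure of
\begin{equation}\label{H}
-\frac{\partial}{\partial s}\,\frac1{g(s/\ve,u)^2}\,\frac{\partial}{\partial s}
-\frac1{\ve^{2\alpha}}\frac{\partial^2}{\partial u^2}
+\frac1{\ve^2}V_\ve(s/\ve,u)\,,
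\end{equation}
defined on the smooth $L^2$ functions that vanish at $u=\pm d$ and have image in $L^2$. Here
\[
V_\ve(t,u)=-\frac{\lambda(\ve)\gamma(t)^2}{4g^2}+\frac{\eta u\gamma''(t)}{2g^3}-\frac54\,\frac{\eta^2u^2\gamma'(t)^2}{g^4}\,.
\]
Let $\phi_n$, $n=1,2,\dots$, be the real orthonormal eigenfunctions of $-\ve^{-2\alpha}d^2/du^2$ on $(-d,d)$ with Dirichlet conditions. They do not depend on $\ve$, and the eigenvalues are $E_{\ve,n}=(n\pi/2d\ve^\alpha)^2$. The isometries $J_n:L^2(\RE)\to L^2(\Omega')$, $(J_nf)(s,u)=f(s)\phi_n(u)$, satisfy $J_n^*J_m=\delta_{n,m}$. The theorem concerns the projected resolvents
\[
\oR^\ve_{n,m}(z):=J_n^*(H_\ve-E_{\ve,m}-z)^{-1}J_m\,,\qquad z\in\CO\setminus\RE\,.
\]

Their limit depends on the potential $V:=-\frac14\gamma^2$. A \emph{zero energy resonance} is a bounded solution $\psi_r\notin L^2(\RE)$ of $\psi_r''=V\psi_r$. We speak of \emph{case I} if there is none, and of \emph{case II} otherwise. In case II we choose $\psi_r$ real and set
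\begin{gather*}
c_1=\Big(\int_\RE V\,ds\Big)^{-1}\iint_{\RE^2}V(s)\frac{|s-s'|}2V(s')\psi_r(s')\,ds\,ds'\,,\\
c_2=-\frac12\int_\RE sV\psi_r\,ds\,,\qquad \hat\lambda=\lambda_1\int_\RE V\psi_r^2\,ds\,.
\end{gather*}
The limit operators are two standard self-adjoint point interactions \cite{ABD}. Both act as $f\mapsto-f''$ on functions from $H^2(\RE\setminus\{0\})$. The operator $\oH^d$ is given by the conditions $f(0^\pm)=0$, and $\oH^r$ by
\begin{equation}\label{bc}
\begin{aligned}
(c_1+c_2)f(0^+)&=(c_1-c_2)f(0^-)\,,\\
(c_1-c_2)f'(0^+)&=(c_1+c_2)f'(0^-)+\frac{\hat\lambda}{c_1+c_2}f(0^-)\,.
\end{aligned}
\end{equation}
A separate definition is given in \cite{CE} for $c_1+c_2=0$, but this never occurs in the model, see Lemma~\ref{dict}. We write $\oH^0$ for $\oH^d$ in case I and for $\oH^r$ in case II.

\begin{theorem}\label{main}
Let $\alpha>5/2$ and $z\in\CO\setminus\RE$. For all $n,m$ the following limits hold in the operator norm as $\ve\to0$.
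\begin{itemize}
\item[(i)] If there is no zero energy resonance, then $\oR^\ve_{n,m}(z)\to\delta_{n,m}(\oH^d-z)^{-1}$.
\item[(ii)] If there is one, then $\oR^\ve_{n,m}(z)\to\delta_{n,m}(\oH^r-z)^{-1}$.
\end{itemize}
More precisely, for small $\ve$ and with $C$ independent of $\ve$ and $m$,
\begin{equation}\label{rate}
\big\|(H_\ve-E_{\ve,m}-z)^{-1}J_m-J_m(\oH^0-z)^{-1}\big\|\leqslant C\big(\ve^{1/2}+\ve^{\alpha-5/2}\big)\,.
\end{equation}
\end{theorem}

Claims (i) and (ii) form Theorem~2.1 of \cite{CE}, with $z=k^2$. They follow from \eqref{rate} on applying $J_n^*$ from the left.

\section{The squeezing limit in dimension one}

In this section we study the self-adjoint operators
\[
\oH_\ve:=-\frac{d^2}{ds^2}+\frac{\lambda(\ve)}{\ve^2}V\Big(\frac s\ve\Big)\,,\qquad \mathscr D(\oH_\ve)=H^2(\RE)\,.
\]
Let $\psi$ be the solution of $\psi''=V\psi$ that equals $1$ on $(-\infty,-a]$, and put
\[
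\tau:=\psi(a)\,,\qquad \mu:=\lambda_1\int_IV\psi^2\,dt\,.
\]
We first express the limit operator in these terms.

\begin{lemma}\label{dict}
Case II occurs if and only if $\psi'(a)=0$. In that case $c_1+c_2\neq0$, and the conditions \eqref{bc} read
\begin{equation}\label{bc2}
f(0^+)=\tau f(0^-)\,,\qquad \tau f'(0^+)-f'(0^-)=\mu f(0^-)\,.
\end{equation}
\end{lemma}

\begin{proof}
Solutions are affine on each side of $I$. Hence every bounded solution is a multiple of $\psi$, and $\psi\notin L^2(\RE)$ is bounded exactly when $\psi'(a)=0$.

In case II write $\psi_r=p\psi$ with $p\neq0$, and let $F(s)=\frac12\int|s-s'|V(s')\psi_r(s')\,ds'$. Since $\int V\psi_r=\int\psi_r''=0$, we have $F(s)=\pm c_2$ for $\pm s\geqslant a$. The function $F-\psi_r$ is thus bounded and has zero second derivative, so it is constant. Integration against $V$ shows that the constant is $c_1$. Evaluating at $\mp a$ we get $c_1+c_2=-p$ and $c_1-c_2=-p\tau$. As $\hat\lambda=p^2\mu$, division of \eqref{bc} by $-p$ gives \eqref{bc2}.
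\end{proof}

From now on $z\in\CO\setminus\RE$ is fixed, and $f,h$ are unit vectors in $L^2(\RE)$. The constants in the $\OO$ symbols never depend on $\ve$, $f$, $h$ or $m$. We use two textbook estimates. The first is Sobolev's inequality on a halfline $L$,
\begin{equation}\label{sob}
\|v\|_{L^\infty(L)}+\|v'\|_{L^\infty(L)}\leqslant C\big(\|v\|_{L^2(L)}+\|v''\|_{L^2(L)}\big)\,,
\end{equation}
whose constant does not depend on the endpoint of $L$. The second is the bound for the Cauchy problem on the fixed interval $I$, given by variation of constants:
\begin{equation}\label{cauchy}
\|Z\|_{C^1(\bar I)}+\|Z\|_{H^2(I)}\leqslant C\big(|Z(-a)|+|Z'(-a)|+\|Z''-VZ\|_{L^2(I)}\big)\,.
\end{equation}

The next lemma is the core of the proof. It says that the exact solution almost satisfies the limiting vertex conditions.

\begin{lemma}\label{key}
Let $y=(\oH_\ve-z)^{-1}f$, $Y(t)=y(\ve t)$, $y_\pm=y(\pm a\ve)$ and $y'_\pm=y'(\pm a\ve)$. Then $y_\pm$, $y'_\pm$ and $\|Y\|_{H^2(I)}$ are $\OO(1)$. Moreover,
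\begin{itemize}
\item[(i)] in case I, $\;y_\pm=\OO(\ve^{1/2})$;
\item[(ii)] in case II, $\;y_+=\tau y_-+\OO(\ve^{1/2})\;$ and $\;\tau y'_+-y'_-=\mu y_-+\OO(\ve^{1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
By self-adjointness $\|y\|\leqslant|\Im z|^{-1}$. For $|s|>a\ve$ we have $-y''=zy+f$, so $y_\pm$ and $y'_\pm$ are $\OO(1)$ by \eqref{sob}. On $I$ the equation reads
\begin{equation}\label{inner}
Y''-VY=(\lambda(\ve)-1)VY-\ve^2(zy+f)(\ve\,\cdot)\,.
\end{equation}
Rescaling multiplies $L^2$ norms by $\ve^{-1/2}$. Hence in $L^2(I)$ the first term on the right is $\OO(\ve^{1/2})$ and the second is $\OO(\ve^{3/2})$. The function $Z=Y-y_-\psi$ has $Z(-a)=0$ and $Z'(-a)=\ve y'_-$, so \eqref{cauchy} yields
\begin{equation}\label{profile}
Y=y_-\psi+\OO(\ve^{1/2})\qquad\text{in }H^2(I)\text{ and in }C^1(\bar I)\,.
\end{equation}
In particular $\|Y\|_{H^2(I)}=\OO(1)$, and at $t=a$ we find
\[
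y_+=\tau y_-+\OO(\ve^{1/2})\,,\qquad \ve y'_+=\psi'(a)\,y_-+\OO(\ve^{1/2})\,.
\]

In case I we have $\psi'(a)\neq0$. The second relation gives $y_-=\OO(\ve^{1/2})$, and then the first gives $y_+=\OO(\ve^{1/2})$.

In case II the first relation is the first claim in (ii). For the other one, multiply \eqref{inner} by $\psi$ and integrate over $I$. Since $\psi'(\pm a)=0$, the left-hand side gives $[\psi Y'-\psi'Y]_{-a}^a=\ve(\tau y'_+-y'_-)$. By \eqref{lambda} and \eqref{profile}, the right-hand side gives $\ve\mu y_-+\OO(\ve^{3/2})$.
\end{proof}

Green's formula now yields the one-dimensional limit. The statement is known, see \cite{CE} and, with this rate, \cite{EM}.

\begin{theorem}\label{1d}
$\big\|(\oH_\ve-z)^{-1}-(\oH^0-z)^{-1}\big\|=\OO(\ve^{1/2})$.
\end{theorem}

\begin{proof}
Let $y$ be as above, and let $w$ be the complex conjugate of $(\oH^0-\bar z)^{-1}h$. Then $-w''-zw=\bar h$ away from the origin. The vertex conditions of $\oH^0$ are real, so $w$ satisfies them. By \eqref{sob} and the Schwarz inequality, $w$ and $w'$ are uniformly $\OO(1)$, and their values at $\pm a\ve$ differ from those at $0^\pm$ by $\OO(\ve^{1/2})$. We have to estimate
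\[
D:=\big(h,\,[(\oH_\ve-z)^{-1}-(\oH^0-z)^{-1}]f\big)=\int_\RE(\bar hy-wf)\,ds\,.
\]
The interval $|s|<a\ve$ contributes $\OO(\ve^{1/2})$, because $y$ and $w$ are $\OO(1)$ there. Outside it the integrand equals $(wy'-w'y)'$. Therefore
\[
D=w(0^-)y'_--w(0^+)y'_++w'(0^+)y_+-w'(0^-)y_-+\OO(\ve^{1/2})\,.
\]
In case I we have $w(0^\pm)=0$ and $y_\pm=\OO(\ve^{1/2})$, so $D=\OO(\ve^{1/2})$. In case II we insert $w(0^+)=\tau w(0^-)$ and $y_+=\tau y_-+\OO(\ve^{1/2})$, which gives
\[
D=y_-\big(\tau w'(0^+)-w'(0^-)\big)-w(0^-)\big(\tau y'_+-y'_-\big)+\OO(\ve^{1/2})\,.
\]
By \eqref{bc2} and Lemma~\ref{key}, both products equal $\mu y_-w(0^-)$ up to $\OO(\ve^{1/2})$. So again $D=\OO(\ve^{1/2})$. Taking the supremum over $f$ and $h$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $b:=g^{-2}-1$ and $W:=V_\ve-\lambda(\ve)V$, that is,
\[
W=\lambda(\ve)Vb+\frac{\eta u\gamma''}{2g^3}-\frac54\,\frac{\eta^2u^2\gamma'^2}{g^4}\,.
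\]
The functions $b$, $\partial_tb=-2\eta u\gamma'g^{-3}$ and $W$ vanish for $t\notin I$ and are uniformly $\OO(\ve^{\alpha-1})$. For $y\in C_0^\infty(\RE)$ and $Y(t)=y(\ve t)$, formula \eqref{H} gives
\begin{equation}\label{trial}
(H_\ve-E_{\ve,m})J_my=J_m\oH_\ve y+r\,,\qquad
r(\ve t,u)=\ve^{-2}\big(WY-\partial_t(bY')\big)\phi_m(u)\,.
\end{equation}
Since $ds=\ve\,dt$ and $\phi_m$ is normalized,
\begin{equation}\label{res}
\|r\|_{L^2(\Omega')}\leqslant C\,\ve^{-2}\,\ve^{\alpha-1}\,\ve^{1/2}\,\|Y\|_{H^2(I)}=C\ve^{\alpha-5/2}\|Y\|_{H^2(I)}\,.
\end{equation}
The operator $H_\ve$ is closed, so by density $J_my\in\mathscr D(H_\ve)$ and \eqref{trial}, \eqref{res} hold for every $y\in H^2(\RE)$.

Now take $y=(\oH_\ve-z)^{-1}f$. Then \eqref{trial} becomes $(H_\ve-E_{\ve,m}-z)J_my=J_mf+r$. The self-adjointness of $H_\ve$, the bound \eqref{res} and Lemma~\ref{key} give
\[
\big\|(H_\ve-E_{\ve,m}-z)^{-1}J_mf-J_my\big\|\leqslant\frac{\|r\|}{|\Im z|}=\OO(\ve^{\alpha-5/2})\,.
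\]
By Theorem~\ref{1d}, $\|J_my-J_m(\oH^0-z)^{-1}f\|=\OO(\ve^{1/2})$. Adding the two estimates we obtain \eqref{rate}, and with it the theorem. \qed

\begin{remark}
In case I it suffices that $\alpha>3/2$, as was found in \cite{Ca} for $\lambda\equiv1$ and smooth $\gamma$. Indeed, once $Y=\OO(1)$ is known, the right-hand side of \eqref{inner} is $\OO(\ve)$, and \eqref{profile} holds with the error $\OO(\ve)$. In case I this gives $y_-=\OO(\ve)$ and $\|Y\|_{H^2(I)}=\OO(\ve)$. By \eqref{res}, the term $\ve^{\alpha-5/2}$ in \eqref{rate} can then be replaced by $\ve^{\alpha-3/2}$.
\end{remark}

\begin{thebibliography}{GH2}

\bibitem[ABD]{ABD} S.~Albeverio, Z.~Brze\'zniak, L.~D\k{a}browski: Fundamental solution of the heat and Schr\"odinger equations with point interaction, \emph{J. Funct. Anal.} \textbf{130} (1995), 220--254.

\bibitem[ACF]{ACF} S.~Albeverio, C.~Cacciapuoti, D.~Finco: Coupling in the singular limit of thin quantum waveguides, \emph{J. Math. Phys.} \textbf{48} (2007), 032103; arXiv:math-ph/0611059.

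\bibitem[BGW]{BGW} D.~Boll\'e, F.~Gesztesy, S.F.J.~Wilk: A complete treatment of low-energy scattering in one dimension, \emph{J. Operator Theory} \textbf{13} (1985), 3--31.

\bibitem[Ca]{Ca} C.~Cacciapuoti: Graph-like asymptotics for the Dirichlet Laplacian in connected tubular domains, arXiv:1102.3767.

\bibitem[CE]{CE} C.~Cacciapuoti, P.~Exner: Nontrivial edge coupling from a Dirichlet network squeezing: the case of a bent waveguide, \emph{J. Phys. A: Math. Theor.} \textbf{40} (2007), F511--F523; arXiv:0704.2912.

\bibitem[CF]{CF} C.~Cacciapuoti, D.~Finco: Graph-like models for thin waveguides with Robin boundary conditions, arXiv:0803.4314.

\bibitem[DE]{DE} P.~Duclos, P.~Exner: Curvature-induced bound states in quantum waveguides in two and three dimensions, \emph{Rev. Math. Phys.} \textbf{7} (1995), 73--102.

\bibitem[EM]{EM} P.~Exner, S.S.~Manko: Approximations of quantum-graph vertex couplings by singularly scaled potentials, \emph{J. Phys. A: Math. Theor.} \textbf{46} (2013), 345202; arXiv:1306.0881.

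\bibitem[EP]{EP} P.~Exner, O.~Post: Convergence of spectra of graph-like thin manifolds, \emph{J. Geom. Phys.} \textbf{54} (2005), 77--115.

\bibitem[ES]{ES} P.~Exner, P.~\v{S}eba: Bound states in curved quantum waveguides, \emph{J. Math. Phys.} \textbf{30} (1989), 2574--2580.

\bibitem[Go]{Go} Yu.~Golovaty: Schr\"odinger operators with $(\alpha\delta'+\beta\delta)$-like potentials: norm resolvent convergence and solvable models, \emph{Methods Funct. Anal. Topology} \textbf{18} (2012), 243--255; arXiv:1201.2610.

\bibitem[GH1]{GH1} Yu.D.~Golovaty, R.O.~Hryniv: On norm resolvent convergence of Schr\"odinger operators with $\delta'$-like potentials, \emph{J. Phys. A: Math. Theor.} \textbf{43} (2010), 155204; arXiv:0911.1046.

\bibitem[GH2]{GH2} Yu.D.~Golovaty, R.O.~Hryniv: Norm resolvent convergence of singularly scaled Schr\"odinger operators and $\delta'$-potentials, arXiv:1108.5345.

\bibitem[Gr]{Gr} D.~Grieser: Spectra of graph neighborhoods and scattering, \emph{Proc. London Math. Soc.} \textbf{97} (2008), 718--752.

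\bibitem[KS]{KS} V.~Kostrykin, R.~Schrader: Kirchhoff's rule for quantum wires, \emph{J. Phys. A: Math. Gen.} \textbf{32} (1999), 595--630.

\bibitem[KT]{KT} D.~Krej\v{c}i\v{r}\'{\i}k, M.~Tu\v{s}ek: Location of hot spots in thin curved strips, arXiv:1709.01279.

\bibitem[KZ]{KZ} P.~Kuchment, H.~Zeng: Convergence of spectra of mesoscopic systems collapsing onto a graph, \emph{J. Math. Anal. Appl.} \textbf{258} (2001), 671--700.

\end{thebibliography}

\end{document}
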